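\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\wcol}{\mathrm{wcol}}
\newcommand{\cen}{\mathrm{cen}}
\newcommand{\frate}{\mathrm{frate}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Planar}{\mathrm{Planar}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Treedepth fragility and centered colorings of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two measures of how far planar graphs are from having bounded treedepth: the $d$th fractional treedepth fragility rate and the $d$-centered chromatic number. Both were known to lie between $\Omega(d^2\ln d)$ and $\Oh(d^3\ln d)$. We determine the first one up to a constant factor: every planar graph has a random vertex set that contains each vertex with probability at most $1/d$ and whose deletion leaves treedepth $\Oh(d^2\ln d)$. This matches a lower bound of Dvo\v{r}\'ak and Sereni. We then show that the analogous bound for centered colorings is false, by constructing planar graphs whose $d$-centered colorings need $d^{7/3-o(1)}$ colors.
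\end{abstract}

\section{Introduction}

The \emph{treedepth} $\td(G)$ of a graph $G$ is the number of rounds needed to delete all its vertices, when in each round we may delete one vertex from every component. Sparse graphs can have large treedepth, but they can be reduced to graphs of small treedepth in several ways. Three families of parameters, each indexed by a positive integer $d$, measure the price of such a reduction.

The \emph{weak coloring number} $\wcol_d(G)$ is the least $k$ for which $V(G)$ can be ordered so that for each vertex $v$, at most $k$ vertices $u$ are the minimum of some $u$--$v$ path of length at most $d$. The \emph{fractional treedepth fragility rate} $\frate_d(G)$ is the least $k$ for which there is a random set $Y\subseteq V(G)$ that contains each vertex with probability at most $1/d$ and always satisfies $\td(G-Y)\leq k$. Finally, a vertex coloring is \emph{$d$-centered} if every connected subgraph either receives more than $d$ colors or has a color that appears on it exactly once. The \emph{centered chromatic number} $\cen_d(G)$ is the least number of colors in such a coloring. Weak coloring numbers and centered colorings both characterize classes of bounded expansion~\cite{sparsity} and are standard tools in parameterized algorithms; see e.g.~\cite{PS}. Fractional fragility~\cite{Dvorak,DS} is an abstract form of Baker's approximation technique~\cite{Baker}.

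Hodor, La, Micek, and Rambaud~\cite{HLMR} recently treated the three parameters in one framework. They found the order of growth of each of them in every minor-closed class that excludes a planar graph. If such a class contains all forests, the three answers coincide. Planar graphs are the smallest minor-closed class that this leaves open. For the maxima over planar graphs, the bounds in the literature are
\begin{align*}
\Omega(d^2\ln d)&\leq \wcol_d(\Planar)\leq \Oh(d^3) &&\text{\cite{JM,HOQRS}},\\
\Omega(d^2\ln d)&\leq \frate_d(\Planar)\leq \Oh(d^3\ln d) &&\text{\cite{DS}},\\
\Omega(d^2\ln d)&\leq \cen_d(\Planar)\leq \Oh(d^3\ln d) &&\text{\cite{DFMS}}.
\end{align*}
The three gaps have a common source. The lower bounds come from graphs of bounded treewidth, while the upper bounds use separators made of shortest paths and pay a factor of $d$ for each path. For planar graphs of treewidth $k$, all three parameters are $\Oh(kd^2\ln d)$~\cite{HLMR}. So the question is whether large separators really cost anything. Nederlof, Pilipczuk, and W\k{e}grzycki~\cite{NPW} proposed coin models as a route to a subcubic bound on the weak coloring numbers. That goal is our starting point, but we pursue it for the other two parameters and by combinatorial means.

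\paragraph*{Our contribution.}
We show that the question has opposite answers for these two parameters:
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item\label{r:frate} $\frate_d(\Planar)=\Theta(d^2\ln d)$; and
\item\label{r:cen} $\cen_d(\Planar)\geq \Omega\big(d^{7/3}/\ln^{10/3} d\big)$.
\end{enumerate}
Result~\ref{r:frate} closes the gap left by Dvo\v{r}\'ak and Sereni~\cite{DS}. Its main ingredient is a simultaneous version of Baker's technique, valid in all $2$-connected graphs of radius $h$: by deleting a $1/h$ fraction of the weight, one can cut the breadth-first layerings of \emph{all} graphs $G-b$, for $b$ other than the root, into slabs of height $\Oh(h)$. In a planar graph, what remains can be peeled off in $\Oh(h)$ stages, each of which adds $\Oh(h\ln h)$ to the treedepth on average.

Result~\ref{r:cen} improves the lower bound of D\k{e}bski, Felsner, Micek, and Schr\"oder~\cite{DFMS} by a polynomial factor. Its proof also shows that the bound $\Oh(kd^2\ln d)$ on centered colorings is optimal up to polylogarithmic factors for all $3\leq k\leq d^{1/3}$. Together, the two results show that the agreement between the parameters found in~\cite{HLMR} fails on planar graphs. We do not determine the exponent of $\cen_d(\Planar)$, and we prove no new bounds on weak coloring numbers.

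\section{Preliminaries}

Graphs are finite and simple. A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph. Given vertex weights $w$, we write $w(K)$ for the total weight of a vertex set or subgraph $K$.

\paragraph*{Treedepth.}
A set $E\subseteq V(K)$ can be \emph{eliminated from $K$ in $D$ rounds} if we can delete exactly the vertices of $E$ in $D$ rounds, each of which deletes at most one vertex from every component of the current graph. In this case
\begin{equation}\label{eq:elim}
\td(K-Y)\leq D+\td(K-E-Y)\qquad\text{for all } Y\subseteq V(K).
\end{equation}

\paragraph*{Path decompositions and separators.}
Let $S\subseteq V(K)$. A \emph{path decomposition of $(K,S)$} is a sequence of subsets of $S$, called \emph{bags}, such that
\begin{itemize}[nosep]
\item every vertex of $S$ lies in a nonempty set of consecutive bags;
\item both ends of every edge of $K[S]$ lie in a common bag; and
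\item the neighborhood of every component of $K-S$ is contained in a bag.
\end{itemize}
Decompositions focused on a vertex subset are also central in~\cite{HLMR}. If $K'$ is a subgraph of $K$, then intersecting the bags with $V(K')$ gives a path decomposition of $(K',S\cap V(K'))$.

We use the following form of the separator lemma of Lipton and Tarjan.

\begin{theorem}[\cite{LT,Thorup}]\label{thm:sep}
Let $G$ be a planar graph with a rooted spanning tree, and let $A\subseteq V(G)$. There are three tree paths starting at the root such that after deleting their vertices, every component contains at most $|A|/2$ vertices of $A$.
\end{theorem}

\section{Treedepth fragility}

The goal of this section is the following upper bound. Together with the lower bound from~\cite{DS}, it gives result~\ref{r:frate}.

\begin{theorem}\label{thm:frate}
For every integer $d\geq 2$ and every planar graph $G$,
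$$\frate_d(G)\leq \Oh(d^2\ln d).$$
\end{theorem}

We first reduce it to a statement about weighted graphs of small radius.

\begin{lemma}\label{lem:radius}
Let $G$ be a plane triangulation with nonnegative vertex weights $w$. Let $\rho$ be a vertex of degree $3$, and suppose that every vertex is within distance $h$ of $\rho$, where $h\geq 3$. Then there is $Y\subseteq V(G)$ with
$$w(Y)\leq 2w(G)/h\qquad\text{and}\qquad \td(G-Y)\leq \Oh(h^2\ln h).$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:frate} from Lemma~\ref{lem:radius}]
By the minimax theorem, it suffices to find for each nonnegative weight function $w$ a set $Y$ with $w(Y)\leq w(G)/d$ and $\td(G-Y)\leq \Oh(d^2\ln d)$. We may assume that $G$ is connected. Put $h=3d$, take a breadth-first layering, and delete the lightest residue class of layers modulo $h$. This costs at most $w(G)/h$.

Every remaining component $C$ lies in fewer than $h$ consecutive layers. Contracting the earlier layers, if there are any, shows that $C$ is a subgraph of a planar graph with a vertex $x$ within distance $h-1$ of all others. Extend this graph to a triangulation with the same property, and insert a vertex $\rho$ of degree $3$ into a face incident with $x$. Give weight zero to the vertices outside $C$ and apply Lemma~\ref{lem:radius}. Over all components, the total deleted weight is at most $3w(G)/h=w(G)/d$.
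\end{proof}

We now prove Lemma~\ref{lem:radius}. Fix a breadth-first search tree of $G$ rooted at $\rho$. The words \emph{depth}, \emph{ancestor}, and \emph{descendant} refer to this tree, and every vertex is its own ancestor and descendant. For $b\neq \rho$ and $v\neq b$, let
$$\delta_b(v)=\dist_{G-b}(\rho,v).$$
This number is finite because $G$ is $2$-connected, and it is at most $h$ unless $v$ is a descendant of $b$. For a single $b$, deleting a suitable set of every $h$th level of $\delta_b$ costs at most $w(G)/h$. The next lemma achieves the same effect for all $b$ at once. Its proof does not use planarity.

\begin{lemma}\label{lem:windows}
There is $X\subseteq V(G)$ with $w(X)\leq w(G)/h$ such that for every $b\neq\rho$ and every connected subgraph $K$ of $G-X-b$, the values of $\delta_b$ on $K$ lie in an interval of $10h$ integers.
\end{lemma}

Define the \emph{zone} of $b\neq\rho$ as $Z_b=\{v\neq b\colon \delta_b(v)\geq 5h\}$. It consists of proper descendants of $b$. Let $Z_{>i}$ be the union of the zones of all vertices of depth larger than $i$. We first show that a path cannot get far while staying mostly in deeper zones.

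\begin{claim}\label{cl:zones}
Let $b$ have depth $i\geq 1$, and let $P$ be an $x$--$y$ path in $G-b$ with at most $h$ vertices outside $Z_{>i}$. Then $\dist_{G-b}(x,y)\leq 3h$.
\end{claim}
\begin{proof}
We use downward induction on $i$. Let $P'$ be a shortest subpath of $P$ whose ends $x'$ and $y'$ are ancestors of $x$ and $y$, respectively, such that the tree paths from $x$ to $x'$ and from $y$ to $y'$ avoid $b$. It exists because $P$ is a candidate. If $P'$ avoids $Z_{>i}$, then it has at most $h$ vertices, and together with the two tree paths it gives the required bound. This covers the base case $i=h$.

Otherwise, choose a vertex $c$ of minimum depth $j>i$ such that $Z_c$ contains a vertex $u$ of $P'$. We show that
\begin{equation}\label{eq:trapped}
\text{every subpath of $P'-c$ starting at $u$ consists of descendants of $c$.}
\end{equation}
If not, then $P'-c$ has a subpath from some $u'\in Z_c$ to a non-descendant $v'$ of $c$ whose internal vertices are descendants of $c$ outside $Z_c$. These internal vertices lie in no zone of a vertex of depth $j$, because $c$ is their only ancestor of that depth. So by the minimality of $j$, at most $h$ of them lie outside $Z_{>j}$. The induction hypothesis, applied to $c$ and the interior of this subpath, gives $\dist_{G-c}(u',v')\leq 3h+2$. As $\delta_c(v')\leq h$, we get $\delta_c(u')\leq 4h+2<5h$, a contradiction.

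The vertex $u$ splits $P'$ into two parts, and $c$ lies on at most one of them. Say the part from $u$ to $x'$ avoids $c$. By~\eqref{eq:trapped}, $x'$ is a proper descendant of $c$, hence so is $x$. The tree path from $x$ to $c$ avoids $b$, since $j>i$. Therefore $c$ is not on $P'$, for otherwise the subpath from $c$ to $y'$ would contradict the choice of $P'$. Now~\eqref{eq:trapped} shows that $y$ is a descendant of $c$ as well, so $\dist_{G-b}(x,y)\leq 2h$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:windows}]
If a vertex $v$ lies in some zone, let its \emph{owner} be the deepest $b$ with $v\in Z_b$. This is well defined, since all such $b$ are ancestors of $v$. For $b\neq\rho$ and $t\geq 0$, let
$$R_{b,t}=\{v\neq b\colon 5ht\leq \delta_b(v)<5h(t+1)\}.$$
For $t\geq 1$ we have $R_{b,t}\subseteq Z_b$, and we let $O_{b,t}$ be the set of vertices of $R_{b,t}$ owned by $b$. The sets $O_{b,t}$ are pairwise disjoint over all pairs $(b,t)$.

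Fix $b$ and $t\geq 1$. Call a path in $G-b$ a \emph{crossing} if it leads from $R_{b,t-1}$ to $R_{b,t+1}$. Every crossing has a subpath inside $R_{b,t}$ whose ends are at distance at least $5h-1$ in $G-b$. By Claim~\ref{cl:zones}, this subpath contains more than $h$ vertices of $O_{b,t}$.

Let $\ell(v)$ be the minimum number of vertices of $O_{b,t}$ on a path in $G-b$ from $R_{b,t-1}$ to $v$. Along a crossing, $\ell$ starts at $0$ and ends above $h$. It can increase only by one at a time, and only when the crossing steps on a vertex of $O_{b,t}$. So each of the $h$ disjoint sets $\{v\in O_{b,t}\colon \ell(v)=a\}$, for $a=1,\ldots,h$, meets every crossing. Put the lightest of them into $X$.

Doing this for all $(b,t)$ gives $w(X)\leq w(G)/h$. A connected subgraph of $G-X-b$ contains no crossing for any $t$, so it lies in two consecutive sets $R_{b,t}$.
\end{proof}

Fix such a set $X$, and add to it all vertices of weight zero. Next we use planarity to decompose the graph around a single vertex.

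\begin{lemma}\label{lem:lanes}
For every $b\neq \rho$ there are a set $S_b\subseteq V(G-b)$ containing all neighbors of $b$ and a path decomposition of $(G-b,S_b)$ in which every bag has at most three vertices with any given value of $\delta_b$.
\end{lemma}
\begin{proof}
Let $x_1,\ldots,x_m$ be the neighbors of $b$ in cyclic order, with indices taken modulo $m$. Take a breadth-first search tree of $G-b$ rooted at $\rho$, and let $P_j$ be its path from $\rho$ to $x_j$. Let $S_b$ be the vertex set of the tree $P_1\cup\dots\cup P_m$, and let $\Gamma$ be this tree together with $b$ and the edges $bx_j$.

By Euler's formula $\Gamma$ has $m$ faces. Each is incident with $b$, so there is exactly one for each angle $x_jbx_{j+1}$. The rest of the boundary of this face is a walk in the tree from $x_j$ to $x_{j+1}$. It can turn back only at a vertex of degree one in $\Gamma$, that is, only at $\rho$. Hence it stays in $P_j\cup P_{j+1}$. Moreover, for each $v\in S_b$ the set $\{j\colon v\in V(P_j)\}$ is a cyclic interval, because the subtree below $v$ and the rest of the tree cannot alternate around $b$.

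Every component of $G-b-S_b$, and every edge of $G$ outside $\Gamma$, lies in one face of $\Gamma$. So the sets $V(P_1\cup P_j\cup P_{j+1})$, for $j=1,\ldots,m$, form a path decomposition of $(G-b,S_b)$. Finally, $\delta_b$ is injective on each $P_j$.
\end{proof}

By the last two lemmas, $S_b$ has a path decomposition with bags of size at most $30h$ inside every connected subgraph of $G-X-b$. We now show how to remove such a set from half of the weight. The proof uses randomly shifted dyadic intervals, as in geometric approximation schemes~\cite{Arora}.

\begin{lemma}\label{lem:half}
Let $K$ be a graph with positive vertex weights $w$, and suppose that $(K,S)$ has a path decomposition with bags of size at most $L$. For every $Q\geq 2$ there are disjoint sets $Y,E\subseteq S$ such that
\begin{itemize}[nosep]
\item $w(Y)\leq 6w(K)/Q$;
\item $E$ can be eliminated from $K-Y$ in $D=\lceil 12L(\log_2Q+1)\rceil$ rounds; and
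\item the components of $K-Y-E$ that meet $S$ have total weight at most $w(K)/2$.
\end{itemize}
\end{lemma}
\begin{proof}
Assume that $w(K)=1$. Assign each vertex of $S$ to the first bag containing it, and assign each component of $K-S$ to a bag containing its neighborhood. Split $[0,1)$ into consecutive half-open segments, one per bag, with lengths equal to the assigned weights. For $u\in S$, let $I_u$ be the union of the segments of the bags containing $u$. This is a nonempty interval, and $\sum_{u\in S}|I_u|\leq L$. If $u$ and $u'$ share a bag, then they share the first bag of one of them, so $I_u\cap I_{u'}\neq\emptyset$.

Choose $\theta\in[0,1)$ uniformly. A \emph{cell} is an interval obtained from $[\theta-1,\theta+1)$ by halving zero or more times. Let $J_u$ be the smallest cell containing $I_u$. For each possible cell length $\alpha$, we have $|J_u|\geq \alpha$ only if no cell of length $\alpha/2$ contains $I_u$. This has probability at most $2|I_u|/\alpha$. Hence for $Y=\{u\in S\colon |J_u|>Q|I_u|\}$ we get
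$$\mathbb{E}\,w(Y)\leq \frac{2}{Q}\qquad\text{and}\qquad
\mathbb{E}\sum_{u\in S\setminus Y}|J_u|\leq \sum_{u\in S}2|I_u|(\log_2Q+1)\leq \frac{D}{6}.$$
By Markov's inequality we can fix $\theta$ so that $w(Y)\leq 6/Q$ and $\sum_{u\in S\setminus Y}|J_u|\leq D/2$. Let $E$ consist of those $u\in S\setminus Y$ for which at most $D$ vertices $u'\in S\setminus Y$ satisfy $J_{u'}\supseteq J_u$.

Let $C$ be a connected subgraph of $K-Y$ that meets $S$. Any two vertices of $V(C)\cap S$ are joined by a sequence of such vertices in which consecutive ones share a bag, and so have nested cells. Thus some $u\in V(C)\cap S$, called the \emph{leader} of $C$, has a cell that contains all the others. Every vertex of $C$ is assigned to a bag that meets $C$, so the segment of this bag lies in $J_u$.

If $C$ meets $E$, then its leader belongs to $E$. In each round, delete the leader of every component that meets $E$. If some $v\in E$ survived $D$ rounds, then $v$ and $D$ deleted vertices would all have cells containing $J_v$, which is impossible. So $E$ is eliminated in $D$ rounds.

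Finally, if a component of $K-Y-E$ meets $S$, then its leader $u$ is not in $E$. So every point of $J_u$ lies in $J_{u'}$ for more than $D$ vertices $u'\in S\setminus Y$. The set of all such points has measure at most $1/2$, which proves the last assertion.
\end{proof}

We now peel $G-X$ one depth at a time. For a subgraph $K$, let $A_i(K)$ be the set of depth-$i$ ancestors of its vertices. For $1\leq i\leq h$ and $0\leq j\leq 6$, let $\Kk_{i,j}$ be the family of connected subgraphs $K$ of $G-X$ such that
\begin{itemize}[nosep]
\item all vertices of $K$ have depth larger than $i$;
\item $|A_i(K)|\leq 6$; and
\item $K$ meets $S_b$ for at most $j$ vertices $b\in A_i(K)$.
\end{itemize}
Each family is closed under taking connected subgraphs. Rename the families
$$\Kk_{h,6},\quad \Kk_{h-1,0},\ldots,\Kk_{h-1,6},\quad \Kk_{h-2,0},\ldots,\Kk_{h-2,6},\quad\ldots,\quad \Kk_{1,0},\ldots,\Kk_{1,6}$$
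as $\Kk_0,\Kk_1,\ldots,\Kk_{7h-7}$, in this order. Note that $\Kk_0$ is empty. Put $Q=252h^2$.

\begin{lemma}\label{lem:progress}
There is $D\leq\Oh(h\ln h)$ with the following property. For every $r\geq 1$ and $K\in\Kk_r$ there are disjoint $Y,E\subseteq V(K)$ such that $w(Y)\leq 6w(K)/Q$, the set $E$ can be eliminated from $K-Y$ in $D$ rounds, and the components of $K-Y-E$ outside $\Kk_{r-1}$ have total weight at most $w(K)/2$.
\end{lemma}
\begin{proof}
Let $\Kk_r=\Kk_{i,j}$. We may assume that $K\notin\Kk_{r-1}$. If $j\geq 1$, choose $b\in A_i(K)$ such that $K$ meets $S_b$. By Lemmas~\ref{lem:windows} and~\ref{lem:lanes}, we can apply Lemma~\ref{lem:half} with $S=S_b\cap V(K)$ and $L=30h$. The resulting components that avoid $S$ belong to $\Kk_{i,j-1}$, as required.

Suppose now that $j=0$. Then $K$ has no vertex of depth $i+1$, because such a vertex would lie in $S_b$ for its parent $b\in A_i(K)$. We claim that $|A_{i+1}(K)|\leq 216h$.

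Fix $b\in A_i(K)$. The graph $K$ lies in one component of $G-b-S_b$, and the neighbors of this component in $S_b$ lie in a single bag $B$. From a descendant $v\in V(K)$ of $b$, walk up the tree to the first vertex $u\in S_b$. This happens before we reach $b$, so $u\in B$ and $|\delta_b(u)-\delta_b(v)|\leq h$. By Lemmas~\ref{lem:windows} and~\ref{lem:lanes}, there are at most $3\cdot 12h$ possibilities for $u$ over all such $v$. Since $u$ and $v$ have the same ancestor of depth $i+1$, summing over the at most six choices of $b$ proves the claim.

Let $m=|A_{i+1}(K)|$. Apply Theorem~\ref{thm:sep} to $A=A_{i+1}(K)$, and delete from $K$ the at most $3h+1$ vertices of the three paths. Consider a remaining component $K'$. Each vertex of $A_{i+1}(K')$ lies either on one of the three paths, or in the component of their complement in $G$ that contains $K'$. Hence $|A_{i+1}(K')|-6\leq (m-6)/2$. After $\lceil\log_2(216h)\rceil$ repetitions, each performed in all current components, every component belongs to $\Kk_{i+1,6}=\Kk_{r-1}$. This takes $\Oh(h\ln h)$ rounds, with $Y=\emptyset$.
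\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:radius}]
We show by induction on $t\geq 0$ that every $K\in\Kk_r$ has a set $Y\subseteq V(K)$ with
$$\td(K-Y)\leq tD\qquad\text{and}\qquad w(Y)\leq \left(\frac{6t}{Q}+2^r\Big(\frac34\Big)^t\right)w(K).$$
For $t=0$, take $Y=V(K)$. For $t\geq1$, apply Lemma~\ref{lem:progress}, and then apply the induction hypothesis to each resulting component. The first bound follows from~\eqref{eq:elim}. The second holds because the components outside $\Kk_{r-1}$ carry at most half of the weight, and $\frac12\cdot 2^r+\frac12\cdot 2^{r-1}=\frac34\cdot 2^r$.

After we remove $\rho$ and its three neighbors from $G-X$, all components belong to $\Kk_{1,6}=\Kk_{7h-7}$. For $t=21h$, the fraction of weight deleted from each of them is at most
$$\frac1{2h}+\Big(\frac{27}{32}\Big)^{7h}\leq \frac1{2h}+2^{-h}\leq\frac1h.$$
Including $X$, we have deleted weight at most $2w(G)/h$. The treedepth of the rest is at most $4+21hD\leq\Oh(h^2\ln h)$.
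\end{proof}

\section{Lower bound for centered colorings}

In this section we prove result~\ref{r:cen}, in a form that also controls the treewidth. Throughout, $d$ is sufficiently large, and we fix integers
$$\lambda=\lceil 3\log_2 d\rceil+1,\qquad 2\lambda\leq k\leq \Big(\frac{d}{1300\lambda}\Big)^{1/3},\qquad n=\Big\lfloor \frac{k^2}{32\lambda}\Big\rfloor .$$

\begin{theorem}\label{thm:cen}
There is a planar graph $G$ of treewidth $\Oh(k)$ with $\cen_d(G)\geq \Omega(kd^2/\ln^3 d)$. In particular, the largest permitted $k$ gives
$$\cen_d(\Planar)\geq\Omega\big(d^{7/3}/\ln^{10/3}d\big).$$
\end{theorem}

As $2^{\lambda-1}\geq d^3$, we only need to consider colorings that use a fixed set of $2^{\lambda-1}$ colors.

Our building block is the following graph $T$. Its vertices are the pairs $(i,j)$ with $0\leq i\leq 3k$ and $0\leq j<2^i$, and $i$ is the \emph{level} of such a vertex. We join $(i,j)$ to
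$$(i,j+1),\qquad (i+1,2j),\qquad (i+1,2j+1),\qquad (i+1,2j+2),$$
whenever these exist. The vertices $(i+1,2j)$ and $(i+1,2j+1)$ are the \emph{children} of $(i,j)$. So $T$ is spanned by a complete binary tree, whose \emph{top} is $(0,0)$ and whose \emph{leaves} form level $3k$. Every level induces a path, and the maximum degree is $7$. In the natural drawing, all bounded faces are triangles, and the top and the leaves lie on the outer face.

We will attach further graphs to the leaves of $T$. In the next lemma, $F(z)$ stands for the colors that can be reached cheaply below the leaf $z$.

\begin{lemma}\label{lem:gadget}
Let $\phi$ be a coloring of $T$ whose set $C$ of used colors has size at most $2^{\lambda-1}$. Suppose that every leaf $z$ has a set of colors $F(z)$ with $|C\setminus F(z)|\leq n$. Then there are a connected set $H\subseteq V(T)$ with $|H|\leq 162k^2\lambda$ and a set $Z\subseteq H$ of at most $2\lambda$ leaves such that every color appearing exactly once on $H$ belongs to $\bigcup_{z\in Z}F(z)$.
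\end{lemma}

We first derive the theorem. The double recursion with many identical branches is modeled on the constructions for bounded treewidth in~\cite{GKRSS,DFMS}.

\begin{proof}[Proof of Theorem~\ref{thm:cen} from Lemma~\ref{lem:gadget}]
Let $r=\lfloor d/(8\lambda)\rfloor$ and $s=\lfloor d/(32k\lambda)\rfloor$. We define graphs $G_{i,j}$ for $0\leq i\leq r$ and $0\leq j\leq s$, each with a root and a set of \emph{exposed} vertices. The graph $G_{0,0}$ is a single exposed root. Every other graph consists of a new root and disjoint copies of a \emph{branch}. We take so many copies that in each coloring two of them are colored identically.
\begin{itemize}
\item A branch of $G_{i,j+1}$ is a copy of $T$ in which every leaf is identified with the root of its own copy of $G_{i,j}$. The new root is adjacent to the top of $T$ in every branch. The exposed vertices are the new root, these tops, and the exposed vertices of the copies of $G_{i,j}$.
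\item A branch of $G_{i+1,0}$ is a copy of $G_{i,s}$. The new root is adjacent to all exposed vertices of all branches, and it becomes the only exposed vertex.
\end{itemize}
By induction, each $G_{i,j}$ can be drawn in the plane with all exposed vertices on the outer face. Every block can be turned, by deleting at most one vertex, into a graph whose blocks are subgraphs of $T$. Planar graphs of radius $3k$ have treewidth at most $9k+1$~\cite{RS}, so $G_{i,j}$ has treewidth $\Oh(k)$.

We claim that for every $d$-centered coloring $\phi$ of $G_{i,j}$ there are a path $P$ of length $j(3k+1)+i$ starting at the root, and a set $U$ of $(is+j)n$ non-root vertices with distinct colors, such that:
\begin{enumerate}[(a),nosep]
\item unless $i=j=0$, the set $U$ and the non-root vertices of $P$ lie in one branch, and another branch is colored identically;
\item the final subpath $P'$ of $P$ of length $i$ starts at an exposed vertex; and
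\item every vertex of $U$ is within distance $3k+1$ of $P'$, or within distance $3k$ of an exposed vertex of $P$.
\end{enumerate}
This gives $\cen_d(G_{r,0})\geq rsn\geq\Omega(kd^2/\lambda^3)$, as required. The claim is trivial for $G_{0,0}$. In each other case, we work in a branch that has an identically colored twin.

For $G_{i+1,0}$, take the objects $P$, $P'$, and $U$ of this branch. Keep $U$, and let the new path be the new root followed by $P'$. Condition~(c) holds because the new root is adjacent to all exposed vertices of the branch.

For $G_{i,j+1}$, take the objects $P_z$ and $U_z$ of the copy of $G_{i,j}$ at each leaf $z$ of $T$, and put $F(z)=\phi(U_z)$. Suppose that for some $z$, more than $n$ colors of $T$ lie outside $F(z)$. Then add to $U_z$ some $n$ vertices of $T$ with distinct such colors, and precede $P_z$ by the path from the root down the binary tree to $z$. The added vertices are within distance $3k$ of the top of $T$, which is exposed, so (a)--(c) hold.

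If there is no such $z$, take $H$ and $Z$ from Lemma~\ref{lem:gadget}. Add to $H$ the paths $P_z$ for $z\in Z$. For each color that appears exactly once on $H$, choose $z\in Z$ and a vertex of $U_z$ with this color, and add a shortest path from that vertex to $P_z$. By~(c), this path has at most $3k+1$ vertices outside $P_z$. By~(a), everything added below a leaf $z$ lies in one branch of the copy at $z$. Add also its image in the twin branch. The resulting set is connected, no color appears on it exactly once, and the number of its colors is at most
$$162k^2\lambda(3k+2)+2\lambda\big(s(3k+1)+r\big)\leq \frac d2+\frac d2=d.$$
This is impossible, since $\phi$ is $d$-centered.
\end{proof}

It remains to prove Lemma~\ref{lem:gadget}, so fix $\phi$, $C$, and the sets $F(z)$. We will divide the colors into those that can be collected many at a time and those that are spread so thinly that we can walk around them.

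A \emph{wedge} is the subgraph of $T$ induced by the descendants of a vertex of level at most $k$, called its top. A \emph{piece} is a connected set of at least $k$ vertices that contains a vertex of level at most $2k$. A piece is \emph{small} if it has at most $16k$ vertices, and \emph{moderate} if it has at most $33k^2$ vertices. For a set of colors $\Lambda$, a vertex set is \emph{$\Lambda$-clean} if no color of $\Lambda$ appears on it exactly once. A union of $\Lambda$-clean sets is $\Lambda$-clean.

A sequence $(\Lambda_1,\ldots,\Lambda_m)$ of disjoint nonempty subsets of $C$ is \emph{sparse} in a wedge $W$ if the following holds for every $i$ and every $(\Lambda_1\cup\dots\cup\Lambda_{i-1})$-clean piece $U$ in $W$:
\begin{enumerate}[label=(S\arabic*),nosep]
\item\label{s:1} if $U$ is small, then $|\phi(U)\cap \Lambda_i|\leq |\Lambda_i|/k$;
\item\label{s:2} if $U$ is moderate, then $|F(z)\cap\Lambda_i|\leq |\Lambda_i|/2$ for every leaf $z\in U$.
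\end{enumerate}
Such a sequence is also sparse in every wedge contained in $W$.

\begin{lemma}\label{lem:clean}
Let $\Lambda$ be the union of a sequence that is sparse in a wedge $W$, and suppose that $|\Lambda|\leq 2n$. Let $\Xi\subseteq C\setminus\Lambda$ have size at most $k/4$. Let $P$ be a connected set in $W$, contained in the levels up to $2k$, with $2k\leq|P|\leq 8k$. Then $W$ has a small $(\Lambda\cup\Xi)$-clean piece that misses fewer than $k$ vertices of $P$ and meets every piece in $W$ that meets $P$.
\end{lemma}
\begin{proof}
Let the sequence be $(\Lambda_1,\ldots,\Lambda_m)$, and put $\Lambda_{m+1}=\Xi$. We work inside $W$. For a vertex set $R$, let $N[R]$ be its closed neighborhood, and let $\partial R$ be the set of vertices of $R$ with a neighbor outside $R$. We construct sets $\emptyset=R_0\subsetneq R_1\subsetneq\cdots$ such that
\begin{enumerate}[(i),nosep]
\item $R_t$ contains no leaf, and both $W-R_t$ and $P\cup R_t$ are connected;
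\item the vertices of $\partial R_t$ have distinct colors; and
\item $|R_t|\leq 5k/8$.
\end{enumerate}
Given $R_t$, define
$$K_t=(P\cup N[R_t])\setminus R_t\qquad\text{and}\qquad U_t=K_t\cup\{u\in\partial R_t\colon \phi(u)\in\phi(K_t)\}.$$

The set $K_t$ is connected, by a standard parity argument (see Tim\'ar~\cite{Timar}). Suppose that $x$ and $y$ lie in different components of $K_t$. Call an edge \emph{red} if it joins the component of $x$ to $R_t$. Every triangle has zero or two red edges. All bounded faces of $W$ are triangles, so every closed walk uses red edges an even number of times. But an $x$--$y$ path in the connected set $P\cup N[R_t]$ has an odd number of red edges, and an $x$--$y$ path in $W-R_t$ has none. This is a contradiction.

So $U_t$ is connected. It contains $P\setminus R_t$, and it lies in $P\cup N[R_t]$, which has at most $8k+8|R_t|\leq 16k$ vertices. Hence $U_t$ is a small piece. By its definition, no color of $\phi(\partial R_t)$ appears on it exactly once.

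If every color of $\Lambda\cup\Xi$ on $K_t$ belongs to $\phi(\partial R_t)$, we stop. Then $U_t$ is $(\Lambda\cup\Xi)$-clean. Any piece in $W$ that meets $P$ has more than $|R_t|$ vertices. So it either avoids $R_t$ and meets $P\setminus R_t$, or it contains a vertex of $N[R_t]\setminus R_t$. In both cases it meets $U_t$, and we are done.

Otherwise, choose $v_t\in K_t$ with $\phi(v_t)\in\Lambda_{i_t}\setminus\phi(\partial R_t)$ so that $i_t$ is minimum. Then $U_t$ is $(\Lambda_1\cup\dots\cup\Lambda_{i_t-1})$-clean. As $P\cup R_t\cup\{v_t\}$ is connected, the level of $v_t$ is at most $2k+|R_t|+1<3k$. Let $R_{t+1}$ be the complement of the component of $W-R_t-v_t$ that contains the leaves. Every other component is adjacent to $v_t$, so (i) is preserved. We have $\partial R_{t+1}\subseteq\partial R_t\cup\{v_t\}$, so (ii) is preserved, and $\partial R_{t+1}\subseteq\{v_0,\ldots,v_t\}$.

To check (iii), fix $i\leq m$ and consider the indices $t'\leq t$ with $i_{t'}=i$. If there are any, then the corresponding sets $U_{t'}$ all contain $P\setminus R_t$ and lie in $P\cup N[R_t]$. So their union is a small $(\Lambda_1\cup\dots\cup\Lambda_{i-1})$-clean piece containing the corresponding vertices $v_{t'}$. By~\ref{s:1}, these vertices have at most $|\Lambda_i|/k$ colors. Now (ii) gives
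$$|\partial R_{t+1}|\leq |\Lambda|/k+|\Xi|\leq k/16+k/4=5k/16.$$
The vertices of $R_{t+1}$ have $2|R_{t+1}|$ children. At least $|R_{t+1}|$ of them lie outside $R_{t+1}$, and their parents lie in $\partial R_{t+1}$. Hence $|R_{t+1}|\leq 2|\partial R_{t+1}|\leq 5k/8$. As the sets $R_t$ grow strictly, the process must stop.
\end{proof}

We will use the following consequence. Under the same assumptions on $\Lambda$ and $\Xi$, any two pieces in $W$ are both met by one small $(\Lambda\cup\Xi)$-clean piece, which we call a \emph{connector}. To find it, choose a vertex of level at most $2k$ in each piece and join both to the top of $W$ by tree paths. Enlarge the union of these paths to $2k$ vertices if necessary, and use it as $P$.

\begin{lemma}\label{lem:few}
The union of any sequence that is sparse in a wedge has at most $2n$ colors.
\end{lemma}
\begin{proof}
Let $(\Lambda_1,\ldots,\Lambda_m)$ be sparse in $W$. By induction on $m$, we may assume that $\Lambda=\Lambda_1\cup\dots\cup\Lambda_{m-1}$ has at most $2n$ colors. It suffices to find a moderate $\Lambda$-clean piece in $W$ that contains a leaf $z$. Indeed, by~\ref{s:2}, at least half of every $\Lambda_i$ then lies in $C\setminus F(z)$, which has size at most $n$.

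Choose $k$ disjoint complete binary subtrees in $W$, each with between $2k$ and $4k$ bottom vertices, all on level $2k$. Apply Lemma~\ref{lem:clean} with $\Xi=\emptyset$ to each subtree, and join the results by $k-1$ connectors. This gives a $\Lambda$-clean piece $U_0$ with at most $32k^2$ vertices that contains a set $Y_0$ of $k^2$ vertices of level $2k$.

For $i=1,\ldots,k$, divide the children of the vertices of $Y_{i-1}$ into groups. If $i\leq\lambda$, they form a single group. Otherwise, group them by their ancestor $\lambda$ levels higher, which gives at most $k^22^{i-\lambda}$ groups. Discard every vertex whose color belongs to $\Lambda$ and is unique in its group, and let $Y_i$ be the set of the remaining ones. Each group loses at most $2n$ vertices. Since $k^3\leq 2^\lambda$,
$$\frac{|Y_k|}{2^k}\geq k^2-\sum_{i=1}^{\lambda}\frac{2n}{2^i}-k\cdot\frac{2nk^2}{2^{\lambda}}\geq k^2-4n>0.$$

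Add to $U_0$ a tree path from $Y_0$ to a leaf in $Y_k$. While some color of $\Lambda$ appears exactly once, do the following. Its vertex $v$ is not in $U_0$, so it lies in some $Y_i$ with $i\geq 1$, and its group contains another vertex $v'\in Y_i$ of the same color. Add $v'$ and its ancestors up to level $2k$. All of them lie in $Y_0\cup\dots\cup Y_i$, and at most $\lambda$ of them are new, because the corresponding ancestors of $v$ are already present. Each color is treated at most once. So we end with a $\Lambda$-clean piece of size at most $32k^2+k+2n\lambda\leq 33k^2$.
\end{proof}

The colors outside a sparse sequence that cannot be extended are easy to collect.

\begin{lemma}\label{lem:cover}
Let $\Lambda$ be the union of a sparse sequence in $W$ that cannot be extended by another set. Then $W$ contains at most $k\lambda$ small $\Lambda$-clean pieces, and at most $\lambda$ moderate $\Lambda$-clean pieces with one marked leaf each, such that every color of $C\setminus\Lambda$ appears on one of these small pieces or belongs to $F(z)$ for a marked leaf $z$.
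\end{lemma}
\begin{proof}
Choose the pieces one at a time. Let $\Gamma\subseteq C\setminus\Lambda$ be the set of colors not yet covered. If $\Gamma\neq\emptyset$, then appending it to the sequence violates~\ref{s:1} or~\ref{s:2}. So either a small $\Lambda$-clean piece covers more than a $1/k$ fraction of $\Gamma$, or a leaf of a moderate $\Lambda$-clean piece covers more than half of $\Gamma$. As $|C|<2^\lambda$, the first case occurs at most $k\lambda$ times and the second at most $\lambda$ times.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
Start with $W=T$ and the empty sequence. Let $\Lambda$ denote the union of the current sequence. Consider the $2^\lambda$ disjoint \emph{subwedges} whose tops lie $\lambda$ levels below the top of $W$. In each subwedge $W'$, extend the current sequence to a sparse sequence that cannot be extended further, and let $\Lambda(W')$ be its union. If $|\Lambda(W')\setminus\Lambda|>k/8$ for some $W'$, move to $W'$ and its sequence, and repeat. By Lemma~\ref{lem:few} there are at most $16n/k\leq k/(2\lambda)$ moves, and all tops that we consider have level at most $k/2+\lambda\leq k$. So we reach a wedge $W$ in which
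$$|\Lambda(W')\setminus\Lambda|\leq k/8\qquad\text{for every subwedge }W'.$$

Say that a color is \emph{available} in a subwedge if it appears on a small $\Lambda$-clean piece there. While some color is available in exactly one remaining subwedge, discard that subwedge. Each color causes at most one discard, so at least $2^{\lambda-1}\geq 2$ subwedges remain. Let $W_1$ and $W_2$ be two of them, and put $\Xi=(\Lambda(W_1)\cup\Lambda(W_2))\setminus\Lambda$. Then $|\Xi|\leq k/4$. Take the following pieces:
\begin{itemize}[nosep]
\item those given by Lemma~\ref{lem:cover} for $W_1$ and for $W_2$, whose marked leaves form the set $Z$;
\item for each color of $\Xi$ that is available in a remaining subwedge, two small $\Lambda$-clean pieces containing it, from different remaining subwedges; and
\item one small $(\Lambda\cup\Xi)$-clean piece from Lemma~\ref{lem:clean}, so that the family is nonempty.
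\end{itemize}
There are at most $2k\lambda+2\lambda+k/2+1\leq 3k\lambda$ of them. Join them by $(\Lambda\cup\Xi)$-clean connectors, and let $H$ be the union of all pieces and connectors. Then $H$ is connected, $|Z|\leq 2\lambda$, and
$$|H|\leq 6k\lambda\cdot 16k+2\lambda\cdot 33k^2=162k^2\lambda.$$

Suppose that a color $c\notin\bigcup_{z\in Z}F(z)$ appears on $H$ exactly once. All our pieces are $\Lambda$-clean, so $c\notin\Lambda$. If $c\notin\Xi$, then by Lemma~\ref{lem:cover} it appears on $H$ in both $W_1$ and $W_2$, which is impossible. So $c\in\Xi$. It is not available in any remaining subwedge, for otherwise we would have included it twice. Lemma~\ref{lem:cover} now forces $c\in\Lambda(W_1)\cap\Lambda(W_2)$. Hence the pieces of the first kind are $\{c\}$-clean. Those of the second kind do not contain $c$, and all the others are $\Xi$-clean. So $H$ is $\{c\}$-clean, a contradiction.
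\end{proof}

This finishes the proof of Theorem~\ref{thm:cen}. The exponent $7/3$ comes from a single constraint. The set $H$ has about $k^2$ vertices, and repeating the color of each may cost a path with about $k$ new colors, so $k^3$ cannot exceed $d$. We do not know whether this cost is inherent, and the exponent of $\cen_d(\Planar)$ remains between $7/3$ and $3$. By the bound $\Oh(kd^2\ln d)$ from~\cite{HLMR}, any polynomial improvement of our lower bound must use graphs of treewidth polynomially larger than $d^{1/3}$. In the other direction, we ask whether $\cen_d(\Planar)\leq\Oh(d^{3-\varepsilon})$ for some $\varepsilon>0$. A positive answer would show that the exponent is not an integer.

\end{document}
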